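\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Existence of lc modifications]{A direct proof of the existence of log canonical modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{log canonical modifications, good minimal models, log canonical centers, torsion-freeness}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\cO}{\mathcal O}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\begin{document}

\begin{abstract}
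We give a simpler proof of the theorem of Fujino and Hashizume on the existence of log canonical modifications, with real coefficients. We use induction on the number of images of log canonical centers, and remove one minimal image at a time. Semi-ampleness then follows from torsion-freeness and an elementary argument with minimal polynomials. This replaces Koll\'ar's gluing theory and the finiteness of log pluricanonical representations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Our aim is to construct log canonical modifications directly from the minimal model theory of klt pairs.

The difficulty is easy to locate. Let $B$ be a boundary on a normal variety $X$. On a log resolution $Y$, let $B_Y$ be the strict transform of $B$ plus the reduced exceptional divisor. We want the log canonical model of $(Y,B_Y)$ over $X$. If this pair were klt, then \cite{bchm} would provide it. As it is not, one has to construct sections on the reducible scheme $\lfloor B_Y\rfloor$, and sections on the components need not agree where the components meet.

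\subsection{Statements}
We prove the main theorem of Fujino--Hashizume at full strength.

\begin{thm}[{\cite[Theorem 1.1]{fh}}]\label{thm-main}
Let $X$ be a normal variety and $\Delta\geq 0$ an $\RR$-divisor with $K_X+\Delta$ $\RR$-Cartier. Let $B\leq\Delta$ be an $\RR$-divisor with coefficients in $[0,1]$ and $\Supp B=\Supp\Delta$. Then $X$ and $B$ have a log canonical modification. In other words, there is a projective birational morphism $f\colon Y\to X$ from a normal variety such that, if $B_Y$ is the sum of $f_*^{-1}B$ and the reduced $f$-exceptional divisor, then $(Y,B_Y)$ is lc and $K_Y+B_Y$ is $f$-ample.
\end{thm}

The case of a $\QQ$-divisor $B=\Delta$ is due to Odaka and Xu \cite{ox}. The next example shows that any proof of Theorem \ref{thm-main} has to contain, or to quote, a proof of the existence of lc flips.

\begin{ex}
Let $(Z,\Gamma)$ be lc and let $\varphi\colon Z\to X$ be a flipping contraction with $X$ affine. Choose $A\geq0$ with $(Z,\Gamma+A)$ lc and $K_Z+\Gamma+A\sim_\RR0$. Apply Theorem \ref{thm-main} to $\Delta=\varphi_*(\Gamma+A)$ and $B=\varphi_*(\Gamma+\frac12A)$. By the negativity lemma, the anti-ample divisor $f^*(K_X+\Delta)-(K_Y+B_Y)$ is effective, so its support contains the exceptional locus. It has no exceptional component because $(X,\Delta)$ is lc. Thus $f$ is small, and it is the flip of $\varphi$.
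\end{ex}

As in \cite{fh}, Theorem \ref{thm-main} follows quickly from a statement on minimal models. The one below is a case of Hashizume's result \cite[Corollary 3.6]{h-class}, which is quoted in \cite{fh}. Here we prove it.

\begin{thm}\label{thm-good}
Let $f\colon Y\to X$ be a contraction onto an affine variety and let $(Y,B)$ be an lc pair. Suppose that $K_Y+B+D\sim_\RR0$, where $D\geq0$ is vertical over $X$ and $\Supp D$ contains no lc center of $(Y,B)$. Then $(Y,B)$ has a good minimal model over $X$.
\end{thm}

\subsection{Earlier proofs}
Birkar \cite{b-flip} and Hacon--Xu \cite{hx} constructed lc flips by induction on the dimension. They pass from the components of the reduced boundary to their union by means of Koll\'ar's gluing theory \cite{kollar}. Hashizume \cite{h-mmp, h-class} uses instead the theorem of Fujino--Gongyo \cite{fg-rep} on abundance for semi-log canonical pairs, which rests on the finiteness of log pluricanonical representations. The proofs in \cite{ox} and \cite{fh} inherit these ingredients. Liu and Xie \cite{lx} treat generalized pairs by extending Koll\'ar's theory, while Landi \cite{landi} avoids that theory by appealing to \cite{fg-rep}. Theorem \ref{thm-main} also follows from the much deeper good minimal model theorem, for which see the recent preprints \cite{openai, hjl}.

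\subsection{One image at a time}
We use none of these theorems, and we do not induct on the dimension. Let $W$ be minimal among the images in $X$ of the lc centers. On a suitable dlt model, there is a divisor $G\geq 0$, with support $S\subset\lfloor B\rfloor$, which contains exactly the lc centers over $W$. The pair $(Y,B-\mu G)$ again satisfies the hypothesis of Theorem \ref{thm-good}, and it has one image fewer. By induction it has a good minimal model for small $\mu>0$, and it remains to let $\mu$ tend to zero.

This is a problem along $S$ only, and {\em every stratum of $S$ dominates $W$}. Hence sections defined by one rational function on $W$ agree on all intersections automatically. There are enough of them: take the coefficients of the minimal polynomial over $\CC(W)$ of a section on one component of $S$. They extend to $Y$ by torsion-freeness.

This induction and the resulting semi-ampleness argument (Proposition \ref{prop-sa}) are the new points. The other arguments are adapted from known ones, and we include them so that the whole proof is visible. The reduction to Theorem \ref{thm-good} comes from \cite{fh}. Exchanging a part $G$ of the boundary for a scaling divisor $H$ is a device used in \cite{h-mmp, h-class}, where all vertical lc centers are removed at once. Proposition \ref{prop-hor} is taken from \cite[Section 3]{h-mmp}, and Proposition \ref{prop-term} is a case of Shokurov's special termination (cf.~\cite{f-special, b-flip}). Symmetric functions of sections also appear in \cite{f-slc, fg-rep}.

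Section \ref{sec2} states the results that we quote. Section \ref{sec3} treats the initial case of the induction, and Section \ref{sec4} studies the lc centers over $W$. The two theorems are proved in Section \ref{sec5}. All varieties are defined over $\CC$.

\section{Preliminaries}\label{sec2}

We use the terminology of \cite{km}. Divisors have real coefficients unless otherwise stated, and $a(P,Y,B)$ denotes the discrepancy. A {\em contraction} is a projective surjective morphism of normal varieties with connected fibers. In this section $Y$ is projective over a quasi-projective variety $X$, and minimal model programs (MMPs) and positivity are taken over $X$.

\begin{defn}
Let $(Y,B)$ be an lc pair. For a projective birational morphism $p\colon Y'\to Y$, write $K_{Y'}+B'=p^*(K_Y+B)+E$, where $B',E\geq0$ have no common components. We call $B'$ the {\em induced boundary}.

Let $\phi\colon Y\dashrightarrow Y'$ be a birational map to a normal variety projective over $X$, and let $B'$ now be $\phi_*B$ plus the reduced $\phi^{-1}$-exceptional divisor. Then $(Y',B')$ is a {\em weak lc model} of $(Y,B)$ if $K_{Y'}+B'$ is nef and $a(P,Y,B)\leq a(P,Y',B')$ for all prime divisors $P$ on $Y$. We call $(Y,B)$ {\em good} if it has a weak lc model with $K_{Y'}+B'$ semi-ample. This is equivalent to having a good minimal model \cite[Remark 2.7, Corollary 3.7]{b-flip}.
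\end{defn}

The next three theorems are general facts derived from \cite{bchm}, the cone theorem and the negativity lemma. They do not depend on the main theorems of \cite{b-flip} or \cite{h-mmp}.

\begin{thm}[{\cite[Remark 2.7]{b-flip}, \cite[Lemma 2.15]{h-mmp}}]\label{thm-models}
Let $(Y,B)$ be an lc pair.
\begin{itemize}
\item[(i)] The log canonical divisors of any two weak lc models have the same pullback to a common resolution. In particular, if $(Y,B)$ is good and $K_Y+B$ is nef, then $K_Y+B$ is semi-ample.
\item[(ii)] Let $p\colon Y'\to Y$ be projective and birational, and let $(Y',B')$ be an lc pair such that $K_{Y'}+B'-p^*(K_Y+B)$ is effective and $p$-exceptional. Then $(Y,B)$ has a weak lc model, or is good, if and only if the same holds for $(Y',B')$.
\end{itemize}
\end{thm}

Applying (ii) to a common resolution, we see that both properties are unaffected by steps of a $(K_Y+B)$-MMP.

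\begin{thm}[{\cite{bchm}, \cite[Theorem 4.1]{b-flip}, \cite[Proposition 3.2]{b-II}}]\label{thm-mmp}
Let $(Y,B)$ be a $\QQ$-factorial dlt pair.
\begin{itemize}
\item[(i)] Suppose that $K_Y+B$ is pseudo-effective. After finitely many steps of an MMP with scaling of an ample divisor, all divisors in its diminished base locus are contracted and it becomes a limit of movable divisors.
\item[(ii)] If $(Y,B)$ has a weak lc model, then this MMP terminates.
\item[(iii)] Suppose that an infinite $(K_Y+B)$-MMP with scaling of $H\geq0$ has scaling numbers $\lambda_i\to\lambda$, with $\lambda_i>\lambda$ for all $i$. Then $(Y,B+\lambda H)$ has no weak lc model.
\item[(iv)] The boundaries $\Gamma$ supported on a fixed divisor, with $(Y,\Gamma)$ lc and $K_Y+\Gamma$ nef, form a rational polytope.
\item[(v)] Let $(Y,\Gamma)$ be lc with $K_Y+\Gamma$ nef. For sufficiently small $t>0$, all steps of any $(K_Y+(1-t)\Gamma+tB)$-MMP are $(K_Y+\Gamma)$-trivial.
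\end{itemize}
\end{thm}

\begin{thm}[{Negativity, \cite[Lemma 3.3, Theorem 3.4]{b-flip}}]\label{thm-neg}
Let $f\colon Y\to X$ be a contraction and $(Y,B)$ a $\QQ$-factorial dlt pair.
\begin{itemize}
\item[(i)] If $f$ is birational, $-D$ is a limit of movable divisors and $f_*D\geq0$, then $D\geq0$.
\item[(ii)] Let $K_Y+B\sim_{\RR,X}N\geq0$ with $N$ vertical. Suppose that every prime divisor on $X$ is the image of a prime divisor not contained in $\Supp N$. Then finitely many steps of a $(K_Y+B)$-MMP contract $N$.
\end{itemize}
\end{thm}

We also need equidimensional reduction and two consequences of Hodge theory.

\begin{thm}[{\cite[Theorem 2.1, Proposition 4.4, Remark 4.5]{ak}}]\label{thm-ak}
Let $V\to W$ be a contraction of projective varieties and let $Z\subsetneq V$ be closed. There are projective birational morphisms $V'\to V$ and $W'\to W$, with $V'$ $\QQ$-factorial and $W'$ smooth, such that $V'\to W'$ is an equidimensional toroidal morphism and the toroidal boundary $\Sigma$ of $V'$ contains the inverse image of $Z$.
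\end{thm}

By the local toric description, $(V',\Sigma)$ is lc, and each of its lc centers either dominates $W'$ or lies in a vertical component of $\Sigma$.

\begin{thm}[{Ambro's formula, \cite{ambro}, \cite[Corollary 3.2]{fg-cbf}}]\label{thm-cbf}
Let $q\colon V\to W$ be a contraction of projective varieties. Let $(V,\Theta)$ be an lc pair whose lc centers all dominate $W$, and let $K_V+\Theta\sim_\RR q^*M$. Then $M\sim_\RR K_W+\Gamma$ for a klt pair $(W,\Gamma)$.
\end{thm}

\begin{thm}[{Torsion-freeness, \cite[Theorem 6.3 (i)]{f-fund}}]\label{thm-tf}
Let $f\colon Y\to X$ be projective with $Y$ smooth, and let $\Gamma$ be a boundary with simple normal crossing support. Let $N$ be a Cartier divisor with $N-(K_Y+\Gamma)$ semi-ample. Then the support of any nonzero local section of $R^if_*\cO_Y(N)$ contains $f(Y)$ or the image of an lc center of $(Y,\Gamma)$.
\end{thm}

Finally, we recall adjunction for a dlt pair $(Y,B)$; see \cite{f-special} and \cite[Chapter 4]{kollar}. An lc center $V$ is normal, and $(K_Y+B)|_V=K_V+\Theta$ with $(V,\Theta)$ dlt. The lc centers of $(V,\Theta)$ are those of $(Y,B)$ strictly contained in $V$. The coefficients of $\Theta$ lie in a set that satisfies the descending chain condition and depends only on the coefficients of $B$.

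The following lemma is contained in \cite[Section 2]{h-mmp}.

\begin{lem}\label{lem-scale}
Let $(Y,B+H)$ be a $\QQ$-factorial dlt pair with $B,H\geq0$. Suppose that $(Y,B+\lambda H)$ has a weak lc model for every $\lambda\in(0,1]$.
\begin{itemize}
\item[(i)] If $K_Y+B+H$ is nef, then there is a $(K_Y+B)$-MMP with scaling of $H$ that terminates or has scaling numbers tending to zero.
\item[(ii)] If $(Y,B)$ has a weak lc model, then a single birational contraction of $Y$ is a weak lc model of $(Y,B+\lambda H)$ for all sufficiently small $\lambda\geq0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose that the current scaling number is $\lambda>0$, and take $\mu<\lambda$ close to $\lambda$. By Theorem \ref{thm-mmp} (ii) and (v), there is a terminating $(K_Y+B+\mu H)$-MMP whose steps are $(K_Y+B+\lambda H)$-trivial. These are steps of a $(K_Y+B)$-MMP with scaling of $H$, and after them the scaling number is at most $\mu$. Repeat this. Theorem \ref{thm-mmp} (iii) excludes a positive limit.

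(ii) Run a terminating $(K_Y+B)$-MMP. For small $\delta>0$ its steps are also $(K_Y+B+\delta H)$-negative. Continue with a terminating $(K_Y+B+\delta H)$-MMP, which is $(K_Y+B)$-trivial if $\delta$ is small enough. The result is a weak lc model for $\lambda=0$ and for $\lambda=\delta$, hence for all $\lambda\in[0,\delta]$.
\end{proof}

\section{On pairs with only horizontal lc centers}\label{sec3}

When all lc centers dominate the base, Ambro's formula reduces our problem to \cite{bchm}. We first allow horizontal exceptional divisors in Theorem \ref{thm-neg} (ii).

\begin{lem}\label{lem-contract}
Let $V\to T$ be a contraction of quasi-projective varieties, and let $(V,\Theta)$ be a $\QQ$-factorial dlt pair with $K_V+\Theta\sim_{\RR,T}N\geq0$. Suppose that
\begin{itemize}
\item[(a)] over some nonempty open set $T^\circ\subset T$, the divisor $N$ is exceptional for a projective birational morphism over $T^\circ$, and
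\item[(b)] every prime divisor on $T$ is the image of a prime divisor not contained in $\Supp N$.
\end{itemize}
Then finitely many steps of a $(K_V+\Theta)$-MMP over $T$ contract $N$.
\end{lem}

\begin{proof}
By negativity, an effective exceptional divisor lies in its own relative diminished base locus. So by (a) and Theorem \ref{thm-mmp} (i), finitely many steps contract the horizontal part of $N$. Only components of $N$ can be contracted, so (b) persists. Now apply Theorem \ref{thm-neg} (ii).
\end{proof}

\begin{prop}\label{prop-hor}
Let $(V,\Theta)$ be an lc pair and $V\to W$ a projective surjective morphism onto a quasi-projective variety. Suppose that every lc center dominates $W$, and that $K_V+\Theta\sim_\RR0$ over a nonempty open subset of $W$. Then $(V,\Theta)$ is good over $W$.
\end{prop}

\begin{proof}
By Stein factorization we may assume that $V\to W$ is a contraction. Extend it to a contraction $\overline V\to\overline W$ of projective varieties.

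\setcounter{step}{0}
\begin{step}
We descend $K_V+\Theta$ to a klt pair on a model of $\overline W$.

Apply Theorem \ref{thm-ak} with $Z$ the union of $\overline V\setminus V$, $\Supp\Theta$ and the singular locus of $V$. We obtain $q\colon(V',\Sigma)\to W'$. Let $\Theta'$ be the closure of the boundary induced by $\Theta$ over $V$. Then $\Theta'\leq\Sigma$, and the vertical components of $\Sigma$ have coefficient less than one in $\Theta'$. Hence $(V',\Theta')$ is lc and all its lc centers dominate $W'$.

Over a nonempty open subset of $W$, the divisor $K_{V'}+\Theta'$ is $\RR$-linearly equivalent to an effective divisor exceptional over $V$. Since $q$ is equidimensional and $W'$ is smooth, we can subtract from the remaining vertical part the largest possible multiple of $q^*Q$, for each prime divisor $Q$ on $W'$. This gives
\[
K_{V'}+\Theta'\sim_\RR q^*M+N,
\]
where $N\geq0$ satisfies (a) and (b) of Lemma \ref{lem-contract} over $W'$. Both conditions persist on a log resolution with the induced boundary. The lemma then gives an lc pair whose log canonical divisor is equivalent to the pullback of $M$ and whose lc centers dominate $W'$. By Theorem \ref{thm-cbf}, $M\sim_\RR K_{W'}+\Gamma$ with $(W',\Gamma)$ klt.
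\end{step}

\begin{step}
As $W'\to\overline W$ is birational, $(W',\Gamma)$ has a log canonical model $T$ over $\overline W$ by \cite[Theorem 1.2]{bchm}. Thus $W'\dashrightarrow T$ is a birational contraction. On a common resolution $\widetilde W$, the pullback of $M$ is the pullback of a divisor $M_T$ ample over $\overline W$, plus a divisor $F\geq0$ exceptional over $T$.

Take a log resolution $\widetilde V$ of $(V',\Theta')$ that maps to $\widetilde W$, with induced boundary $\widetilde\Theta$. Then $K_{\widetilde V}+\widetilde\Theta$ is equivalent to the pullback of $M_T$ plus $\widetilde N$, where $\widetilde N$ is the sum of the pullbacks of $F$ and $N$ and of an effective divisor exceptional over $V'$. Over $T$, the divisor $\widetilde N$ satisfies (a). It satisfies (b) because $N$ does, and because $T\dashrightarrow W'$ is an isomorphism at every point of codimension one. By Lemma \ref{lem-contract}, we reach a model whose log canonical divisor is equivalent to the pullback of $M_T$. So $(\widetilde V,\widetilde\Theta)$ is good over $\overline W$. Restrict to $W$ and apply Theorem \ref{thm-models} (ii).\qedhere
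\end{step}
\end{proof}

\section{On lc centers with a common image}\label{sec4}

In this section $f\colon Y\to X$ is a contraction onto an affine variety, and $W\subsetneq X$ is a closed subvariety. All MMPs are over $X$.

\begin{defn}
A triple $(Y,B,D)$ is {\em admissible} if it satisfies the hypotheses of Theorem \ref{thm-good}. An effective $\QQ$-divisor $G\leq\lfloor B\rfloor$ {\em isolates} $W$ if $(Y,B)$ is $\QQ$-factorial dlt, every lc center contained in $\Supp G$ maps onto $W$, and no other lc center maps into $W$. We allow $G=0$.
\end{defn}

\begin{rem}\label{rem-persist}
Let $H\geq 0$ and let $(Y,B+H)$ be $\QQ$-factorial dlt. After steps of a $(K_Y+B+H)$-MMP, the inverse map is an isomorphism at the generic point of every lc center. So both properties are preserved, and no new images of lc centers appear.
\end{rem}

The next proposition takes the place of gluing theory.

\begin{prop}[Semi-ampleness]\label{prop-sa}
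Let $(Y,B,D)$ be admissible with $B$ and $D$ rational, and let $G$ isolate $W$. If $-D-\mu G$ is semi-ample for all small rational $\mu>0$, then $-D$ is semi-ample.
\end{prop}

\begin{proof}
Since $-D=(-D-\mu G)+\mu G$, the stable base locus of $-D$ lies in $S=\Supp G$. We may assume that $S\neq\emptyset$, and we show that the stable base locus misses $S$.

An effective anti-nef divisor contains every fiber of $f$ that it meets, because the fibers are connected. Now $-D$ is nef and $\Supp D$ contains no component of $S$, so $W\not\subset f(\Supp D)$. Over $X\setminus f(\Supp D)$ the divisor $-G$ is nef, so $S$ contains the whole fiber of $f$ over the generic point of $W$. Hence the geometric generic fiber of $S\to W$ is connected.

By adjunction, Proposition \ref{prop-hor} and Theorem \ref{thm-models} (i), $-D|_V$ is semi-ample for each component $V$ of $S$. Fix $m\geq2$ such that $mD$ is Cartier and each ideal sheaf $\cO_V(-mD)\subset\cO_V$ is globally generated.

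Fix a component $V$ and a section $s\in H^0(V,\cO_V(-mD))$. It is a regular function on $V$, so it is algebraic over $\CC(W)$. Let
\begin{equation}\label{eq-min}
s^d+\sigma_1s^{d-1}+\dots+\sigma_d=0,\qquad \sigma_k\in\CC(W),
\end{equation}
be its minimal equation.

\setcounter{step}{0}
\begin{step}
We show that $\sigma_k$ pulls back to a section of $\cO_{V'}(-kmD)$ on {\em every} component $V'$ of $S$.

Let $P$ be a prime divisor on $V'$. Extend $\ord_P$ to a real valuation $v$ of an algebraic closure $\Omega$ of $\CC(V')$, with valuation ring $R$. Since $\CC(W)\subset\Omega$, we can form the connected proper $\Omega$-scheme $S_\Omega=S\times_W\Spec\Omega$. Each $\Omega$-point $y$ of $S_\Omega$ extends to a morphism $\Spec R\to S$. Let $c(y)$ be the value of $v$ on the pullback of a local equation of $mD$.

Suppose that $y$ lies on a component $V''$ of $S$, and let $s_1,\dots,s_r$ be global generators of $\cO_{V''}(-mD)$. Then $c(y)=\min_jv(s_j(y))$. The regular functions $s_j$ are constant on each connected component of $V''_\Omega$, and therefore so is $c$. Since $S_\Omega$ is connected, $c$ is constant. Evaluating it at the tautological $\Omega$-point of $V'$ gives $c=\ord_P(mD|_{V'})$.

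The generic fiber of $V\to W$ surjects onto $\Spec\CC(W)[s]$. Thus every root in $\Omega$ of the minimal polynomial of $s$ is of the form $s(y)$ with $y\in V_\Omega(\Omega)$, and has value at least $c$. Up to sign, $\sigma_k$ is the $k$-th elementary symmetric function of the roots. Hence $\ord_P(\sigma_k)\geq kc$, as claimed.
\end{step}

\begin{step}
We extend $\sigma_k$ to $Y$.

As $(Y,B)$ is dlt, it has a log resolution $p\colon\widetilde Y\to Y$ that is an isomorphism over the generic point of every lc center. Write
\[
K_{\widetilde Y}+\widetilde B=p^*(K_Y+B)+E,
\]
where $E\geq0$ is integral and exceptional, and $\widetilde B$ is a boundary with $\lfloor\widetilde B\rfloor=p_*^{-1}\lfloor B\rfloor$. Put $\widetilde S=p_*^{-1}S$ and $N=E-km\,p^*D$.

By Step 1, $\sigma_k$ defines a section of $-km\,p^*D$ on each component of the simple normal crossing divisor $\widetilde S$. These sections agree on the double locus, because every component of that locus dominates $W$. So they define a section on $\widetilde S$, which we view in $H^0(\widetilde S,\cO_{\widetilde S}(N))$.

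For small rational $\mu>0$, the divisor $\Gamma=\widetilde B-\widetilde S+\mu p^*G$ is a boundary with simple normal crossing support and $\lfloor\Gamma\rfloor=\lfloor\widetilde B\rfloor-\widetilde S$. Moreover,
\[
N-\widetilde S-(K_{\widetilde Y}+\Gamma)\sim_\RR p^*\bigl(-(km-1)D-\mu G\bigr)
\]
is semi-ample. Neither $\widetilde Y$ nor any lc center of $(\widetilde Y,\Gamma)$ maps into $W$. By Theorem \ref{thm-tf}, the $\cO(X)$-module $H^1(\widetilde Y,\cO_{\widetilde Y}(N-\widetilde S))$ has no nonzero element supported in $W$. Since $H^0(\widetilde S,\cO_{\widetilde S}(N))$ is supported in $W$, the restriction map
\[
H^0(Y,\cO_Y(-kmD))=H^0(\widetilde Y,\cO_{\widetilde Y}(N))\longrightarrow H^0(\widetilde S,\cO_{\widetilde S}(N))
\]
is surjective. We obtain $\tau_k\in H^0(Y,\cO_Y(-kmD))$ with $\tau_k|_V=\sigma_k$.
\end{step}

Now let $y\in V$ be a closed point, and choose $s$ to generate $\cO_V(-mD)$ at $y$. Read \eqref{eq-min} as an equality of sections of $\cO_V(-dmD)$. It shows that some $\tau_k$ generates $\cO_Y(-kmD)$ at $y$. Thus $y$ is not in the stable base locus of $-D$.
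\end{proof}

In the same situation, special termination requires only Proposition \ref{prop-hor}.

\begin{prop}[Termination]\label{prop-term}
Let $(Y,B,D)$ be admissible and let $G$ isolate $W$. Let $H\geq0$ be such that $G+H\sim_\RR0$, the pair $(Y,B+H)$ is dlt, and $K_Y+B+H$ is nef. Then there is no infinite $(K_Y+B)$-MMP with scaling of $H$ whose scaling numbers tend to zero.
\end{prop}

\begin{proof}
Suppose that $Y_1\dashrightarrow Y_2\dashrightarrow\cdots$ is one. We index the scaling numbers so that $K_{Y_i}+B_i+\lambda H_i$ is nef for $\lambda\in[\lambda_i,\lambda_{i-1}]$. After dropping finitely many steps, all steps are flips and no flipping locus contains an lc center. Each contracted ray is $H_i$-positive, hence $G_i$-negative, so each flipping locus lies in $\Supp G_i$.

Choose an lc center $V_1\subset\Supp G_1$ that is minimal among those whose transforms $V_i$ meet infinitely many flipping loci. Dropping further steps, we may assume that the flipping loci miss all lc centers strictly contained in $V_i$. Write $(K_{Y_i}+B_i)|_{V_i}=K_{V_i}+\Theta_i$ and $a_i(P)=a(P,V_i,\Theta_i)$.

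On a common resolution of the $i$-th flip, the pullback of $K_{Y_i}+B_i$ minus that of $K_{Y_{i+1}}+B_{i+1}$ is effective, and its support is the inverse image of the flipping locus. Restricting to the transform of $V_i$, we get
\begin{equation}\label{eq-mono}
a_i(P)\leq a_{i+1}(P)
\end{equation}
for all divisors $P$ over $V_i$. The inequality is strict exactly when the center of $P$ on $V_i$ lies in the flipping locus.

\setcounter{step}{0}
\begin{step}
We show that, after dropping finitely many steps, $V_i$ is a weak lc model of $(V_1,\Theta_1+\lambda H_1|_{V_1})$ for $\lambda\in[\lambda_i,\lambda_{i-1}]$.

Consider the pairs $(i,P)$ such that $P$ is a prime divisor on $V_{i+1}$ and \eqref{eq-mono} is strict. For these, $a_1(P)<a_{i+1}(P)\leq0$. The center of $P$ on $V_1$ meets the klt locus of $(V_1,\Theta_1)$, since the flips are isomorphisms near the non-klt locus. So only finitely many $P$ occur \cite[Proposition 2.36]{km}. Each occurs for only finitely many $i$, because its coefficients in the corresponding $\Theta_{i+1}$ decrease strictly in a set with the descending chain condition.

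We may therefore assume that there are no such pairs. Then $Y_i\dashrightarrow Y_1$ is an isomorphism at the generic point of every prime divisor on $V_i$. So $V_1\dashrightarrow V_i$ is a birational contraction, taking $\Theta_1$ to $\Theta_i$ and $H_1|_{V_1}$ to $H_i|_{V_i}$. For $\lambda\leq\lambda_{i-1}$, the first $i-1$ flips are non-positive for $K_{Y_1}+B_1+\lambda H_1$, and this inequality restricts to $V_1$ as in \eqref{eq-mono}. The claim follows.
\end{step}

\begin{step}
Since $\lambda_i\to0$, Step 1 shows that $K_{V_1}+\Theta_1\sim_\RR-D_1|_{V_1}$ is pseudo-effective over $W$. As $D_1|_{V_1}$ is effective, it must be vertical over $W$. Every lc center of $(V_1,\Theta_1)$ dominates $W$, so this pair is good by Proposition \ref{prop-hor}.

Take $\delta>0$ with $(V_1,\Theta_1+\delta H_1|_{V_1})$ dlt, and apply Lemma \ref{lem-scale} (ii) to a small $\QQ$-factorialization \cite[Corollary 1.37]{kollar}. We obtain one variety $V'$ that is a weak lc model of $(V_1,\Theta_1+\lambda H_1|_{V_1})$ for all small $\lambda\geq0$. Let $\Theta'$ be the transform of $\Theta_1$ on $V'$.

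There are infinitely many $i$ with $\lambda_i<\lambda_{i-1}$. For large such $i$, Theorem \ref{thm-models} (i) identifies the pullbacks of the log canonical divisors of $V_i$ and $V'$ for an interval of values of $\lambda$. By linearity they agree at $\lambda=0$ as well, that is, $a_i(P)=a(P,V',\Theta')$ for all $P$. Hence \eqref{eq-mono} is an equality for all large $i$ and all $P$. The flipping loci therefore eventually miss $V_i$, a contradiction.\qedhere
\end{step}
\end{proof}

\section{Proof of Theorems \ref{thm-main} and \ref{thm-good}}\label{sec5}

We can now carry out the induction described in the introduction.

\begin{proof}[Proof of Theorem \ref{thm-good}]
Let $\mathcal C$ be the finite set of images, other than $X$, of the lc centers of $(Y,B)$. We induct on its cardinality. If $\mathcal C=\emptyset$, apply Proposition \ref{prop-hor}. Otherwise, let $W$ be a minimal member of $\mathcal C$.

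\setcounter{step}{0}
\begin{step}
We isolate $W$.

By minimality, there is a nonzero $h\in\cO(X)$ that vanishes on $W$ and on no other member of $\mathcal C$. Take a log resolution $\widetilde Y$ of $Y$ and $B+\ddiv(h)$, and let $\widetilde B$ be the boundary induced by $B$. On $\widetilde Y$, write $\ddiv(h)=G+H$, where $G$ is the part supported on $\lfloor\widetilde B\rfloor$. By the normal crossing condition, $\Supp H$ contains no lc center of $(\widetilde Y,\widetilde B)$. So an lc center lies in $\Supp G$ exactly when $h$ vanishes on it, that is, when its image is $W$.

By Theorem \ref{thm-neg} (ii), an MMP over $Y$ turns $(\widetilde Y,\widetilde B)$ into a $\QQ$-factorial dlt pair crepant to $(Y,B)$. Replace $(Y,B)$ by this pair, $D$ by its pullback, and $G,H$ by their transforms. The triple $(Y,B,D)$ is still admissible and $\mathcal C$ is unchanged. After multiplying $G$ and $H$ by the same small positive rational number, $G$ isolates $W$, the pair $(Y,B+H)$ is dlt, and $G+H\sim_\QQ0$.
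\end{step}

\begin{step}
We apply the induction hypothesis.

For $0<\mu\leq1$, the lc centers of $(Y,B-\mu G)$ are those of $(Y,B)$ not contained in $\Supp G$. Hence $(Y,B-\mu G,D+\mu G)$ is admissible, and $W$ is no longer the image of an lc center. By induction,
\begin{equation}\label{eq-ind}
(Y,B-\mu G)\ \text{is good for}\ 0<\mu\leq1.
\end{equation}
The same argument applies to any admissible triple with a divisor isolating $W$, provided that the images of its lc centers lie in $\mathcal C\cup\{X\}$.

Since $K_Y+B+\mu H\sim_\RR K_Y+B-\mu G$, these two divisors have the same MMPs. By Theorem \ref{thm-mmp} (ii), $(Y,B+\mu H)$ is also good.
\end{step}

\begin{step}
We construct a weak lc model of $(Y,B)$.

Take rational numbers $1\geq e_1>e_2>\cdots$ tending to zero, and let $Y_j$ be the result of a terminating $(K_Y+B+e_jH)$-MMP starting from $Y$. As $D$ is vertical and $X$ is affine, $K_Y+B\sim_\RR-D\sim_\RR A$ for some $A\geq0$. All contracted divisors lie in $\Supp(A+H)$. Passing to a subsequence, we may thus assume that the $Y_j$ are isomorphic in codimension one.

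By Remark \ref{rem-persist}, Step 2 applies on $Y_1$. By Lemma \ref{lem-scale} (i), and Proposition \ref{prop-term} for $e_1G_1$ and $e_1H_1$, there is a terminating $(K_{Y_1}+B_1)$-MMP with scaling of $e_1H_1$. Let $Y'$ be its result. For large $j$, both $Y'$ and $Y_j$ are weak lc models of $(Y_1,B_1+e_jH_1)$. Hence, for every prime divisor $P$ on $Y$,
\[
a(P,Y,B+e_jH)\leq a(P,Y_j,B_j+e_jH_j)=a(P,Y',B'+e_jH').
\]
Letting $j\to\infty$, we see that $(Y',B')$ is a weak lc model of $(Y,B)$.

Replace $Y$ by $Y'$. Then $(Y,B,D)$ is admissible, $G$ isolates $W$, and both $K_Y+B$ and $K_Y+B-\lambda G$ are nef for some rational $\lambda\in(0,1]$.
\end{step}

\begin{step}
We prove that $K_Y+B$ is semi-ample.

Write $K_Y+B+D=\sum_l r_l\ddiv(\varphi_l)$. Consider the data $(B',D',(r'_l))$ that satisfy the same equation and the following conditions:
\begin{itemize}
\item $B'-\lfloor B\rfloor\geq0$ is supported on $\Supp\{B\}$, and $D'\geq0$ is supported on $\Supp D$;
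\item $(Y,B')$ is lc, and $K_Y+B'$ and $K_Y+B'-\lambda G$ are nef.
\end{itemize}
By Theorem \ref{thm-mmp} (iv), they form a rational polyhedron. So $(B,D,(r_l))$ is a convex combination of rational points of it, which may be taken so close that each $(Y,B')$ is dlt with the same lc centers as $(Y,B)$.

For each of these points, $(Y,B',D')$ is admissible and $G$ isolates $W$. For $0<\mu\leq\lambda$, the divisor $K_Y+B'-\mu G\sim_\RR-D'-\mu G$ is nef. It is therefore semi-ample, by \eqref{eq-ind} for this triple and Theorem \ref{thm-models} (i). Proposition \ref{prop-sa} shows that each $K_Y+B'$ is semi-ample, and hence so is $K_Y+B$.\qedhere
\end{step}
\end{proof}

The last deduction follows \cite[Section 3]{fh}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
For any normal $Y$ projective and birational over $X$, let $B_Y$ be the strict transform of $B$ plus the reduced exceptional divisor. A log canonical modification is the ample model over $X$ of $K_Y+B_Y$, for any log resolution $Y$ that dominates it. It is therefore unique, and local modifications patch together. The patched morphism is projective, since a rational approximation of its log canonical divisor is relatively ample. So we may assume that $X$ is affine and $K_X+\Delta\sim_\RR0$.

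Let $f\colon Y\to X$ be a log resolution of $(X,\Delta)$ and put
\[
D=f^*(K_X+\Delta)-(K_Y+B_Y).
\]
After finitely many steps of a $(K_Y+B_Y)$-MMP over $X$, the pair $(Y,B_Y)$ is $\QQ$-factorial dlt and $-D\sim_\RR K_Y+B_Y$ is a limit of movable divisors. Since $f_*D=\Delta-B\geq0$, Theorem \ref{thm-neg} (i) gives $D\geq0$.

The hypothesis $\Supp B=\Supp\Delta$ gives $\Supp D\subset\Supp B_Y$. Choose $t>0$ with $B_Y-tD\geq0$. As $(Y,B_Y)$ is lc, no lc center of $(Y,B_Y-tD)$ lies in $\Supp D$. Moreover,
\[
K_Y+B_Y-tD\sim_\RR-(1+t)D\sim_\RR(1+t)(K_Y+B_Y).
\]
By Theorem \ref{thm-good}, $(Y,B_Y-tD)$ is good. By Theorems \ref{thm-mmp} (ii) and \ref{thm-models} (i), some $(K_Y+B_Y-tD)$-MMP over $X$ ends with a semi-ample divisor. This is also a $(K_Y+B_Y)$-MMP, so it ends with a dlt pair $(Y',B_{Y'})$ for which $K_{Y'}+B_{Y'}$ is semi-ample over $X$.

The associated contraction $Y'\to Y''$ over $X$ is birational and crepant, and it takes $B_{Y'}$ to $B_{Y''}$. Thus $(Y'',B_{Y''})$ is lc and $K_{Y''}+B_{Y''}$ is ample over $X$.
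\end{proof}

\end{document}
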